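\documentclass[twoside,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\one}{\mathbf 1}
\title{\bf\boldmath Measuring $\sigma(e^+e^-\to{\rm hadrons})$ with Tagged Photons\\
without a Model of the Hadronic Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An event weight is constructed for $e^+e^-\to\gamma+{\rm hadrons}$ which gives
the contribution to $R(Q^2)$ of all channels with charged particles, for an
arbitrary hadronic current. It is computed from the tagged photon and the
observed tracks. Neutral particles need not be detected, and events with lost
tracks, including those which are not recorded at all, are accounted for exactly.
At a $B$-meson factory with blind cones of $30^\circ$ and a momentum threshold of
100~MeV the weight exists for every multiplicity up to $Q=2.5$~GeV. In an energy
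scan with a momentum threshold no such weight exists. A closed form is given
which, at leading order, raises the statistical error of the two and four prong
channels by at most 21\%. A variant that needs only directions and the extension
to higher orders in initial state radiation are also derived.
\end{abstract}

\section{Introduction}

The ratio $R(Q^2)$ of the hadronic to the pointlike cross section enters the muon
anomaly, the electromagnetic coupling at $M_Z$ and determinations of $\alpha_s$.
Below about 2~GeV it is obtained by adding exclusive channels, and above from
inclusive energy scans. A hard photon from the initial state opens both regions
to a collider of fixed energy \cite{BKM}. In \cite{K,CzKu} a generator for two
and four pions was built, and the rates were shown to suffice for $Q$ between 1
and 2.5~GeV. The effect of the cuts was computed there from a model of the
hadronic current for each channel.

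The QED part of this calculation has since been brought to next-to-leading order
\cite{RGGK,RCKS}, matched to a parton shower \cite{NLOPS} and, for the initial
state, extended by one further order \cite{NNLO}. The currents have been refitted
and implemented in new generators \cite{CKW,Sherpa}. The correction for
unobserved particles, however, is still taken from a simulation of the hadronic
final state. This holds for exclusive measurements \cite{BaBar} and for inclusive
ones. In the scan of BESIII between 2.2 and 3.7~GeV the signal model contributes
an uncertainty of 0.6\% to 2.3\%, the largest entry at most energies
\cite{BES}.

In this paper the model is removed. Each recorded event receives a weight which
depends only on QED and on the efficiency of the detector for single tracks. The
weighted rate equals the rate in a detector without losses, for all channels with
charged particles at once. The channel is never identified, and one need not know
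whether an event is complete. The improvement over the work just quoted is this
independence of the current; no new QED correction is computed. All results are
analytic.

Several tools are borrowed. The separation of the orientation of a spin one
system from its internal variables underlies the structure functions of
\cite{KM}. Weights which undo an acceptance on a finite set of angular functions
are familiar from the method of moments \cite{MoM}, and angular projectors were
suggested in \cite{BKM} to separate final state radiation. Division by a
detection probability goes back to \cite{HT}. Alternating sums which count
unobserved classes are known in statistics \cite{Goodman,Frank}, as is the
special role of a loss rate of one half for independent losses \cite{Murai}.
Efficiency corrections to factorial moments \cite{BK} are of the same kind. These
counting methods require every particle to have a known, nonzero chance of being
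seen. Here the detector has blind regions, and the losses of different tracks are
correlated through the unknown current.

\section{The radiative return}

Consider unpolarized beams with momenta $p_\pm$, $P=p_++p_-$, $s=P^2$, and a
photon $k$ tagged at a cms angle $\theta_{\min}<\theta<\pi-\theta_{\min}$. As in
\cite{K} the photon is taken to come from the initial state. Until
Section~\ref{rc} the leading order is used, so that the hadronic momentum is
$Q=P-k$. Up to a factor depending on $s$ and $Q^2$, the leptonic tensor for
negligible electron mass is (Eq.~(4) of \cite{RGGK})
\begin{equation}
L^{\mu\nu}\propto-\frac{\left[(Qp_+)^2+(Qp_-)^2\right]g^{\mu\nu}
+Q^2\left(p_+^\mu p_+^\nu+p_-^\mu p_-^\nu\right)}{(kp_+)(kp_-)}\ .
\label{L}
\end{equation}
In the hadronic rest frame the conserved current $J$ has only space components.
The space part of \Eq{L}, normalized to unit trace, is
\begin{equation}
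\ell=\frac12\left[\one-\frac{\mathbf p_+\mathbf p_+^T+\mathbf p_-\mathbf p_-^T}
{E_+^2+E_-^2}\right] .
\label{ell}
\end{equation}
It has the eigenvalue $1/2$ along the normal to the beams and is therefore never
proportional to $\one$.

A charged hadron produced at the annihilation vertex will be called a track. Let
$S$ be the list of all tracks of an event, with their species and their momenta
in the hadronic rest frame. Summing over channels and spins and integrating over
all neutral particles defines
\begin{equation}
dR^{ab}(S)=\frac{2\pi}{Q^2}\sum\int_{\rm neutrals}J^aJ^{b*}\,d\Phi\ ,\qquad
R_{\rm ch}=\int_{S\ne\emptyset}\Tr dR(S)\ .
\label{dR}
\end{equation}
The integral of $dR^{ab}$ over all $S$ is $R\,\delta^{ab}/3$, and $R_{\rm ch}$ is
$R$ without the purely neutral channels. Only three properties of $dR$ will be
used, and an ``arbitrary current'' means any $dR$ which has them. It is a
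positive matrix. It obeys $dR(gS)=g\,dR(S)\,g^T$ for every rotation $g$. It
respects the conservation of momentum and charge, so that $S$ has $m$ positive
and $m$ negative tracks with $m\le Q/2m_\pi$.

Without cuts on the hadrons one has $Q^2d\sigma/dQ^2=r\,R$, where \cite{BKM,K}
\begin{equation}
r=\frac{4\alpha^3}{3s}\left\{\frac{s^2+Q^4}{s(s-Q^2)}
\log\frac{1+\cos\theta_{\min}}{1-\cos\theta_{\min}}
-\frac{s-Q^2}{s}\cos\theta_{\min}\right\} .
\label{r}
\end{equation}
The differential rate is obtained by replacing $R$ with $3\ell_{ab}dR^{ab}$. Let
each event be given a weight $F(k,S)$. Substituting $S\to gS$ and averaging over
$g$ gives
\begin{equation}
Q^2\frac{d\sigma_F}{dQ^2}=r\int\big\langle\,y_{ab}\,F(k,gS)\,\big\rangle\,
dR^{ab}(S)\ ,\qquad y=3\,g^T\ell\,g\ .
\label{master}
\end{equation}
The brackets denote the uniform average over $g$, together with the average over
the photon direction with its distribution in the absence of hadronic cuts. They
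involve no hadronic dynamics, and $\langle y\rangle=\one$.

The detector is described by a known probability $\epsilon$ to see a track of
given species and cms momentum, independently of the other particles. It may
vanish in whole regions. For a set $T$ of tracks, $\epsilon_T$ is the product of
their efficiencies; inside brackets it is evaluated for $gT$. The photon and the
observed tracks are assumed to be measured exactly. This assumption is relaxed in
Section~\ref{dir}. Events without an observed track are not recorded.

\section{The event weight}
\label{weight}

The first step is to write the number one as a sum over subsets of tracks,
\begin{equation}
\sum_{T\subseteq S}c(T)=1\quad{\rm for}\ S\neq\emptyset\ ,\qquad c(\emptyset)=0\ .
\label{count}
\end{equation}
Three choices are useful. Each vanishes on the sets which are not listed:
\begin{align}
c_1(T)&=(-1)^{j+1} && \mbox{$j\ge1$ positive tracks and no negative one,}\nonumber\\
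c_2(T)&=(-1)^{|T|} && \mbox{tracks of both signs,}\label{c}\\
c_3(T)&=(-1)^{j+1}h_j && \mbox{$j\ge1$ positive tracks and one negative one,}\nonumber
\end{align}
with $h_j=1+\frac12+\dots+\frac1j$. For $c_1$ and $c_2$, \Eq{count} is the
binomial theorem. For $c_3$ one inserts $h_j=\int_0^1dx\,(1-x^j)/(1-x)$ and finds
\begin{equation}
m\sum_{j=1}^m\binom mj(-1)^{j+1}h_j=m\int_0^1dx\,(1-x)^{m-1}=1\ .
\end{equation}
With $c_2$ or $c_3$ only events with two observed tracks of opposite charge are
needed. The choice $c_3$ involves sets of at most $m+1$ tracks.

The second step is to correct each subset for its own acceptance. Call $T$
visible if $\langle\epsilon_T\rangle>0$, that is, if all its tracks can be seen
together for some range of orientations and photon directions. For such a set we
look for a weight $w_T$ with
\begin{equation}
\langle\,\epsilon_T\,w_T\,y\,\rangle=\one\ .
\label{cond}
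\end{equation}
On the six dimensional space of real symmetric matrices define
\begin{equation}
G_TX=\big\langle\,\epsilon_T\,y\,\Tr(yX)\,\big\rangle\ .
\label{G}
\end{equation}
This operator is positive definite. Indeed, suppose that
$\Tr(XG_TX)=\langle\epsilon_T(\Tr yX)^2\rangle$ vanishes. Then for some photon
direction $\Tr(yX)$ vanishes on a set of rotations of positive measure and, being
analytic, for all $g$. The average over $g$ gives $\Tr X=0$. The traceless part
of $\ell$ is not zero, so its rotations span the irreducible space of traceless
symmetric matrices. Hence $X=0$.

For an observed set $T$ we can thus put
\begin{equation}
w_T=3\Tr(\ell X_T)\ ,\qquad X_T=G_T^{-1}\one\ .
\label{w}
\end{equation}
The invariance of the average implies $X_{gT}=gX_Tg^T$. The weight of the rotated
set is therefore $\Tr(yX_T)$, and \Eq{cond} follows from \Eq{G}.

These weights are uniformly bounded if $\langle\epsilon_T\rangle\ge a>0$. For
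each $X$ of unit norm the probability of $|\Tr yX|\le t$ decreases to zero with
$t$, and by compactness it does so uniformly in $X$. Choosing $t$ such that it is
below $a/2$ gives $G_T\ge t^2a/2$.

An event in which the set $U$ of tracks has been observed receives the weight
\begin{equation}
W=\sum_{T\subseteq U}c(T)\,w_T\ .
\label{W}
\end{equation}
The main result can now be stated.
{\em If all kinematically allowed sets with $c(T)\neq0$ are visible, then for an
arbitrary current}
\begin{equation}
Q^2\frac{d\sigma_W}{dQ^2}=r\,R_{\rm ch}(Q^2)\ .
\label{result}
\end{equation}
To prove this, note that a subset $T$ of the true list $S$ is contained in $U$
with probability $\epsilon_T$. The mean weight to be inserted in \Eq{master} is
thus $F=\sum_{T\subseteq S}c(T)\epsilon_Tw_T$. By \Eq{cond} the bracket equals
$\delta_{ab}\sum_Tc(T)$, and \Eq{count} gives \Eq{result}. Only \Eq{cond} has
been used, so different solutions of it may be chosen for different $T$.

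Some condition of visibility is unavoidable. Suppose that there are $m$ pairs of
oppositely charged tracks such that, for every orientation and photon direction,
both members of at least one pair lie in a blind region. Suppose that the same is
true for neighbouring momenta.
{\em Then for any weight which vanishes on events without tracks there is a
current for which \Eq{result} is wrong by a fraction of at least $1/(2^m-1)$.}

For the proof keep a subset $I$ of the pairs and give the remaining momentum to
neutral particles. Take $dR\propto\one$, with the pair momenta distributed over
this neighbourhood and its rotations, and let $\overline W_I$ be the mean weight.
At fixed momenta, orientation and photon direction, adding or removing the blind
pair does not change what is observed. Hence $\sum_I(-1)^{|I|}\overline W_I=0$.
Since $\overline W_\emptyset=0$,
\begin{equation}
\sum_{I\ne\emptyset}(-1)^{|I|}\,(\overline W_I-1)=1\ ,
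\label{nogo}
\end{equation}
and one of the $2^m-1$ terms has the stated size.

The argument applies equally to an energy scan. There a pair of pions below the
momentum threshold stays below it in every orientation, so no exact weight
exists. In the radiative return the hadronic system moves, and slow pions can be
carried into the acceptance.

\section{A closed form and the statistical error}
\label{closed}

The terms of \Eq{W} alternate in sign, and their number grows exponentially with
the multiplicity. Nevertheless $W$ can be kept close to one. Consider sharp cuts,
$\epsilon=0$ or 1, and let $\delta$ be an upper bound on
$\langle1-\epsilon\rangle$ for a single track of any momentum.

Let $C$ be the rotation by $120^\circ$ which permutes the three principal axes of
$\ell$. Then
\begin{equation}
\ell+C^T\ell\,C+(C^2)^T\ell\,C^2=\one\ .
\label{C3}
\end{equation}
Accept a track with rest frame momentum $\mathbf q$ only if $\mathbf q$,
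$C\mathbf q$ and $C^2\mathbf q$ would all be seen. A single track fails this
tighter cut with a probability of at most
\begin{equation}
d=3\delta\ .
\end{equation}
Which tracks are accepted does not change under $g\to Cg$. For any function $F$
with this invariance \Eq{C3} gives $\langle yF\rangle=\langle F\rangle\one$, so
all probabilities may be computed as if the hadronic system were oriented at
random. Let $A_T\ge1-|T|d$ be the probability that all tracks of $T$ are accepted.
If $|T|d<1$, \Eq{cond} is solved by $w_T=1/A_T$ for accepted sets and $w_T=0$
otherwise. For larger sets \Eq{w} is retained.

Take the choice $c_1$ and a channel with $md<1$. If $U$ now denotes the accepted
positive tracks,
\begin{equation}
W=1-V(U)\ ,\qquad V(U)=\sum_{T\subseteq U}\frac{(-1)^{|T|}}{A_T}\ ,\qquad
A_\emptyset=1\ .
\label{V}
\end{equation}
For two such tracks, for example, $W=1/A_1+1/A_2-1/A_{12}$. Define
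\begin{equation}
\rho_j=\frac{jd}{1-jd}\ ,\qquad M_j=\rho_1\prod_{i=2}^j\max(1,\rho_i)\ .
\end{equation}
{\em An event with $j\ge1$ accepted positive tracks has $|W-1|\le M_j$. In
particular $|W-1|\le d/(1-d)$ whenever $jd\le1/2$.}

The proof is by induction in $j$. Let $S$ be any set of $j$ positive tracks and
$\pi(U)$ the probability that exactly the subset $U$ is accepted. Since
$\sum_{U\supseteq T}\pi(U)=A_T$,
\begin{equation}
\sum_{U\subseteq S}\pi(U)\,V(U)=\sum_{T\subseteq S}(-1)^{|T|}=0\ .
\label{rec}
\end{equation}
Put $\pi_0=\pi(\emptyset)\le d$ and $\Delta=1-\pi(S)$. The mean number of failing
tracks is at most $jd$ and at least $\Delta+(j-1)\pi_0$, so that
$\Delta\le jd-(j-1)\pi_0$. Solve \Eq{rec} for $V(S)$. With $V(\emptyset)=1$, the
bound $M_{j-1}$ for the other proper subsets and $M_0=0$, one obtains
\begin{equation}
|V(S)|\le\frac{\pi_0+(\Delta-\pi_0)M_{j-1}}{1-\Delta}
\le\frac{\pi_0+j(d-\pi_0)M_{j-1}}{1-jd+(j-1)\pi_0}\ .
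\end{equation}
The last expression is monotonic in $\pi_0$. Its values at $\pi_0=0$ and
$\pi_0=d$ are $\rho_jM_{j-1}$ and $\rho_1$, and neither exceeds $M_j$. This
completes the induction.

If $N$ events with a tagged photon are expected before any loss, the sum of the
weights has mean $N$ and variance $N\,\overline{W^2}$, where lost events count
with $W=0$. The mean of $V$ vanishes by \Eq{rec}, and its mean square is at most
$\pi_0+(1-\pi_0)M_m^2$. For any channel with $2m$ prongs therefore
\begin{equation}
\overline{W^2}\le1+\max\left\{M_m^2\,,\ d+(1-d)M_m^2\right\} .
\label{var}
\end{equation}
For $md\le1/2$ the right hand side is $1/(1-d)$. This is the factor by which the
variance would grow if a known fraction $d$ of the events were simply discarded.

\section{Cuts and event rates}
\label{cuts}

Let a track be seen if its cms polar angle lies between $\theta_0$ and
$\pi-\theta_0$ and its cms momentum exceeds $p_0$. We need a bound $\delta$ which
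holds for all rest frame momenta. The hadronic system moves opposite to the
photon with rapidity $\eta$, where $e^\eta=\sqrt s/Q$. Let $\psi$ and $\psi^*$ be
the angles between track and photon in the cms and in the hadronic rest frame.

Consider first the two blind cones, for $\theta_0<\theta<\pi-\theta_0$. A track
with rest frame velocity $v$ has
$\cot\psi=(\cosh\eta\cos\psi^*-v^{-1}\sinh\eta)/\sin\psi^*$. Thus $\psi$ is
smallest for $v=1$, which gives
\begin{equation}
\tan\frac{\psi^*}2\le\frac Q{\sqrt s}\,\tan\frac\psi2\ .
\label{aberr}
\end{equation}
The azimuth $\phi$ around the photon is the same in both frames. In the plane of
$\zeta=e^{i\phi}\tan(\psi/2)$ the cones are discs of radius $\sin\theta_0/D_\pm$
with centres at a distance $\sin\theta/D_\pm$ from the origin, where
$D_\pm=\cos\theta_0\pm\cos\theta$. By \Eq{aberr} a track lost in a cone has its
$\zeta^*$ in the convex hull of the disc and the origin, scaled by $Q/\sqrt s$.
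At fixed $D_\pm$ the area of this hull grows with $\sin\theta$. For
$\sin\theta=1$ it consists of two right triangles and a sector of opening
$\pi+2\theta_0$, with total area $\pi\kappa/D_\pm^2$, where
\begin{equation}
\kappa=\frac1\pi\left[\left(\frac\pi2+\theta_0\right)\sin^2\theta_0
+\sin\theta_0\cos\theta_0\right] .
\end{equation}
Since $d\Omega^*/4\pi=d^2\zeta^*/[\pi(1+|\zeta^*|^2)^2]\le d^2\zeta^*/\pi$, the
fraction lost in the cone is at most $\kappa Q^2/(sD_\pm^2)$.

For the threshold use $E=E^*\cosh\eta-p^*\sinh\eta\cos\psi^*$. Minimizing over
$p^*$ shows that the cms momentum is at least $m_\pi\sinh\eta\sin\psi^*$ for
$\psi^*\le\pi/2$, and at least $m_\pi\sinh\eta$ otherwise. If
$p_0<m_\pi\sinh\eta$, tracks can thus fall below the threshold only inside a cone
around the photon direction. Adding the three regions,
\begin{equation}
\delta=\kappa\,\frac{Q^2}s\left(\frac1{D_+^2}+\frac1{D_-^2}\right)
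+\frac12\left(1-\sqrt{1-\frac{p_0^2}{m_\pi^2\sinh^2\eta}}\,\right) ,
\label{delta}
\end{equation}
to be evaluated at the largest $|\cos\theta|$ in use. It increases with $Q$. If
instead $p_0>m_\pi\sinh\eta$, a pion pair at rest in the hadronic frame is never
seen, and \Eq{nogo} excludes an exact weight.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
& & & \multicolumn{4}{c|}{Bound on $\overline{W^2}$}\\
\hline
$Q$ [GeV] & $\delta$ & largest $2m$ & 2 prongs & 4 prongs & 6 prongs & 8 prongs\\
\hline\hline
1.0 & 0.015 & 6 & 1.05 & 1.05 & 1.05 & --\\
1.5 & 0.033 & 10 & 1.11 & 1.11 & 1.11 & 1.11\\
2.0 & 0.059 & 14 & 1.22 & 1.22 & 1.23 & 1.47\\
2.5 & 0.093 & 16 & 1.39 & 1.46 & 7.3 & $*$\\
\hline
\end{tabular}
\caption{Single track loss from \Eq{delta} and variance factor from \Eq{var},
rounded upwards, for $\sqrt s=10.6$~GeV, $75^\circ<\theta<105^\circ$,
$\theta_0=30^\circ$ and $p_0=0.1$~GeV. The entries refer to the choice $c_1$ and
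hold for arbitrary currents. In the case marked $*$, and for any channel with
$md\ge1$, the weight is exact and bounded but \Eq{var} does not apply.}
\label{t1}
\end{center}
\end{table}

Table~\ref{t1} gives the numbers for a $B$-meson factory. The angular cut on the
tracks is that of \cite{K}, for which $\kappa=0.3045$, and a threshold of 100~MeV
has been added. For $Q\le2.5$~GeV one has $m\le8$. The choices $c_1$ and $c_3$
then involve at most nine tracks, and
\begin{equation}
\langle\epsilon_T\rangle\ge1-9\times0.093>0.16\ .
\end{equation}
{\em With these cuts \Eq{result} holds, with a bounded weight, for all
multiplicities and all $Q\le2.5$~GeV.} The same is true for any larger range of
photon angles, since a visible set remains visible.

For the narrow range of Table~\ref{t1}, \Eq{r} gives about $2.5\cdot10^4$ events
between 2 and 2.5~GeV per unit of $R$ and per $100~{\rm fb}^{-1}$. For the two
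and four prong channels, with any number of neutrals, the statistical error
exceeds that of a detector without losses by at most a factor
$\sqrt{1.46}\simeq1.21$. These include all the channels treated in \cite{K}.

\section{Weights from directions only}
\label{dir}

The weights above require the hadronic rest frame, and hence the photon energy.
This is a severe demand. At a $B$-meson factory a resolution of 2\% corresponds
to about $2~{\rm GeV}^2$ in $Q^2$. Angular losses, however, can be corrected
without measuring any energy and without identifying any particle.

Rotate the whole final state in the cms, photon included. Equivalently, keep it
fixed and vary the beam direction $\mathbf n$, with
$p_\pm=\frac12\sqrt s\,(1,\pm\mathbf n)$. The numerator of \Eq{L} is an even
polynomial of degree two in $\mathbf n$, and the denominator is proportional to
$\sin^2\theta$. Using $\mathbf n^2=1$, the rate takes the form
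\begin{equation}
d\sigma=\frac{\mathbf n^TH\,\mathbf n}{\sin^2\theta}\,d\Omega_{\mathbf n}\ ,
\label{quad}
\end{equation}
where the symmetric matrix $H$ depends on the final state but not on $\mathbf n$.

Let $\langle\dots\rangle'$ be the integral with
$d\Omega_{\mathbf n}/\sin^2\theta$ over the tagged range. For a set $T$ put
$w_T=\mathbf n^TX_T\mathbf n$ and determine the symmetric matrix $X_T$ from
\begin{equation}
\big\langle\,\epsilon_T\,(\mathbf n^TX_T\mathbf n)\,\mathbf n\mathbf n^T\,\big\rangle'
=\big\langle\,\mathbf n\mathbf n^T\,\big\rangle'\ .
\label{wdir}
\end{equation}
For purely angular cuts these six linear equations contain only the directions of
the photon and of the tracks in $T$. A nonzero quadratic form vanishes only on a
null set of the sphere, so they have a unique solution as soon as $\epsilon_T=1$
on a finite solid angle within the tagged range. That range covers a fraction
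$\cos\theta_{\min}$ of the sphere, and each track excludes a fraction
$1-\cos\theta_0$. It is therefore sufficient that
\begin{equation}
|T|\,(1-\cos\theta_0)<\cos\theta_{\min}\ .
\label{visdir}
\end{equation}
Contracting \Eq{wdir} with $H$ and using \Eq{count} shows that the weight
(\ref{W}) restores the rate without losses for each final state. It is bounded by
the argument of Section~\ref{weight}. Since it does not depend on the photon
energy, the weighted spectrum is \Eq{result} folded with the response of the
calorimeter, provided that this response does not depend on the angle.

\Eq{visdir} does not involve $\sqrt s$. For tracks with $\cos\theta_0=0.93$, as
at BESIII \cite{BES}, and photons with $\cos\theta_{\min}=0.8$, it allows eleven
tracks. With $c_3$ this covers all channels up to $Q=3$~GeV. For
$\theta_0=30^\circ$ and $\theta_{\min}=7^\circ$ it covers up to twelve prongs.

The price is that tracks below a cms momentum threshold cannot be recovered by a
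rotation in this frame. In the presence of a threshold the choice $c_2$ gives
exactly the rate of events with two tracks of opposite charge above it, in any
direction, as long as \Eq{visdir} holds. The numerical bounds of
Section~\ref{closed} do not apply to this variant.

\section{Radiative corrections}
\label{rc}

Additional initial state photons carry away an unobserved momentum $K$. Then
$Q=P-k-K$, and the rest frame is no longer known event by event. The weight of
Section~\ref{weight} can still be corrected order by order, without reference to
the current.

Let $f(Q^2)$ be a smooth function which vanishes above $Q_{\max}^2$, for example
a bin with rounded edges. The aim is to measure $\int dQ^2f\,R_{\rm ch}$. In
\Eq{W} put $w_T=\varphi(k,T)/\epsilon_T$, where $\varphi$ is a smooth function of
the cms momenta with support inside the acceptance, and sum over all tagged
photons of the event.

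Beyond leading order the leptonic tensor is $L^{\rm s}+iL^{\rm a}$, with a
symmetric and an antisymmetric part. The latter first appears at one loop, with
Born kinematics and an analytic coefficient which does not vanish identically
(Eqs.~(12) and (24) of \cite{RGGK}). It couples to ${\rm Im}\,dR$ and must be
removed as well. Combine the two parts into the real matrix
\begin{equation}
{\cal L}(k,K)=L^{\rm s}+\alpha^{-1}L^{\rm a}=\sum_{j\ge0}\alpha^j{\cal L}_j\ ,
\end{equation}
taken in the rest frame of $Q$, with the Born couplings, flux and phase space
factors included. With $\Lambda$ the boost from this frame to the cms, define
\begin{equation}
({\cal K}_j\varphi)(Q^2,T)=\int d^3k\,d^4K\,dg\;
\delta\big((P-k-K)^2-Q^2\big)\,g^T{\cal L}_j\,g\;\varphi(k,\Lambda gT)\ .
\label{Kj}
\end{equation}
The derivation of \Eq{result} now gives $\sigma_W=\int dQ^2f\,R_{\rm ch}$ if
\begin{equation}
\sum_j\alpha^j{\cal K}_j\varphi=f(Q^2)\,\one\ .
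\label{condrc}
\end{equation}
The symmetric part of this equation replaces \Eq{cond}, and its antisymmetric
part eliminates $L^{\rm a}$.

First ${\cal K}_0$ is inverted. The matrix ${\cal L}_0$ is concentrated at $K=0$,
and its components of spin zero, one and two are all nonzero for almost every
photon direction. Let $\chi(k,T)\ge0$ be a smooth function with support inside
the acceptance, such that all allowed sets with $c(T)\ne0$ and $Q\le Q_{\max}$
are visible with $\chi$ in place of $\epsilon_T$. For the cuts of
Section~\ref{cuts} it is enough to round their edges. Form the operator $G_T$ of
\Eq{G} on the nine dimensional space of all real matrices, with $\chi$, with
$y=g^T{\cal L}_0g$ and with the scalar product $\Tr(y^TX)$. The three
representations are inequivalent, so $\Tr(y^TX)$ can vanish for all $g$ only if
$X=0$. Hence $G_T$ is again positive definite, and it is smooth in $Q^2$ and $T$.

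Let $B(Q^2,T)$ be smooth, with $B(Q^2,gT)=gB(Q^2,T)g^T$. Then
\begin{equation}
{\cal R}B=\chi\,\Tr\big({\cal L}_0^T\,G_T^{-1}B\big)\ ,
\end{equation}
evaluated with $Q=P-k$, is smooth and solves ${\cal K}_0{\cal R}B=B$ on the
compact set of allowed $(Q^2,T)$. Outside a neighbourhood of this set it is cut
off smoothly. \Eq{condrc} is now solved by $\varphi=\sum_j\alpha^j\varphi_j$,
where
\begin{equation}
\varphi_0={\cal R}(f\one)\ ,\qquad
\varphi_j=-{\cal R}\sum_{i=1}^j{\cal K}_i\,\varphi_{j-i}\ .
\label{iter}
\end{equation}

Two points have to be checked. First, the iteration must not leave the range in
which visibility was established. Since $(P-k)^2=(Q+K)^2\ge Q^2$, a function
$\varphi$ which vanishes for $(P-k)^2>Q_{\max}^2$ gives ${\cal K}_i\varphi=0$
above $Q_{\max}^2$, and ${\cal R}$ preserves this property.

Second, ${\cal K}_i\varphi$ must be smooth. Suppose that ${\cal L}_i$ is a
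distribution in $K$ which depends smoothly on the hard, wide angle photon $k$.
This is the case for the next-to-leading order tensor \cite{RGGK,RCKS}, whose
only singularity there is the subtracted soft one at $K=0$. It is also the case
for each order of the structure function convolution \cite{CCR} used in \cite{K},
which involves the Born tensor at rescaled beam momenta. At fixed $K$ and photon
direction, the argument of the delta function in \Eq{Kj} has the derivative
$-2Qk/k^0\ne0$ with respect to $k^0$. After the integration over $k^0$ the
distribution acts on a test function which depends smoothly on $Q^2$ and $T$, and
the result is smooth.

{\em The weight (\ref{iter}) thus gives $\int dQ^2f\,R_{\rm ch}$ for an arbitrary
current at next-to-leading order and at each order of the leading logarithms. It
does so at any further order at which the leptonic tensor has the smoothness just
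stated.} No claim is made about the convergence of the series or the variance of
the corrected weight.

Vacuum polarization can be absorbed in $dR$, and untagged photons radiated by the
hadrons count among the neutral particles. Tagged photons from the hadrons and
corrections which connect the initial and the final state are not included. For
two pions at 10.6~GeV, final state radiation was found to contribute less than
$10^{-3}$ \cite{RGGK}.

\section{Summary}

The correction for cuts and lost particles in the radiative return does not
require a model of the hadronic current. The weight (\ref{W}) gives the sum of
all channels with charged particles from the tagged photon and the observed
tracks. With realistic angular and momentum cuts at a $B$-meson factory it exists
for every multiplicity up to 2.5~GeV, and for two and four prongs it increases
the leading order statistical error by at most 21\%. No exact weight exists in an
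energy scan with a momentum threshold. Initial state corrections can be included
order by order.

Recovering tracks below the threshold requires a precise photon energy, whereas
angular losses can be corrected from directions alone. Purely neutral channels
have to be added separately. Backgrounds, the cuts which reject them, and
correlations between the efficiencies of nearby tracks have not been treated, and
the method has not been tested in a detector simulation.

\end{document}
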